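\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{A gap theorem for the growth and the maximal displacement of branching Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a branching Brownian motion on $\R^d$ with an arbitrary Kato class
branching structure has no intermediate regime of growth.
Almost surely on survival, either the population grows exponentially and spreads linearly,
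or $d\geq 3$, the growth is at most polynomial, and the maximal displacement is at most
$(1+o(1))\sqrt{(d-2)(t\log t)/2}$.
This constant is optimal. The regularly varying growth orders which occur are characterized
by an integral test with critical order $t^{(d-2)/4}$.
For inverse square potentials, we also find the limiting distribution of the minimal displacement,
together with the configuration and the genealogy of the particles near it.
\end{abstract}

\section{Introduction}

Shiozawa \cite{S18,S19} expressed the speed of a spatially inhomogeneous branching Brownian motion
on $\R^d$ through the principal eigenvalue of a Schr\"odinger type operator,
and Nishimori and Shiozawa \cite{NS22} found the limiting distribution of the maximal displacement.
These results require the branching to be small at infinity and the eigenvalue to be negative.
In this paper, we remove both conditions and ask which orders of growth and spread are possible at all.
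We also obtain limiting distributions for processes which survive without any negative spectrum.

Let $Z_t$ be the number of particles at time $t$ and $L_t$ the largest of their norms.
Let $\mu$ be the branching rate, $Q(x)$ the mean offspring number,
and $\lambda$ the bottom of the spectrum of $-\Delta/2-(Q-1)\mu$.
For binary splitting at a constant rate, $L_t\sim\sqrt{-2\lambda}\,t$,
and the logarithmic correction is due to Bramson \cite{B78} and Mallein \cite{M15}.
If $\mu$ has compact support and $\lambda<0$, then, under a second moment condition
and on the event of regular growth,
$$L_t-\sqrt{\frac{-\lambda}{2}}\,t-\frac{d-1}{2\sqrt{-2\lambda}}\log t$$
converges in law to a randomly shifted Gumbel variable \cite{NS22}.
See \cite{LS88,BH16} for $d=1$ and \cite{HK26} for recent refinements.
In both cases the growth is exponential and the spread is linear.
At the opposite end, a bounded population obeys the law of the iterated logarithm.
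Time dependent rates produce all sorts of growth in between,
and one might expect the same of a rate which decays slowly in space,
or lives on a sparse set, or is partly compensated by deaths.

We show that this expectation is false.
We only assume that $\mu$ and $Q\mu$ are in the Kato class and that splitting can occur.
There is no condition on support, decay, symmetry, second moments or the sign of $Q-1$.
Our results are as follows.
\begin{enumerate}
\item[(i)] On the event of local survival, $Z_t=e^{-\lambda t+o(t)}$ with $\lambda<0$, and $L_t\asymp t$.
On the complement, the process dies out if $d\leq 2$.
If $d\geq 3$, then on the complement $Z_t=o(t^{(d-2)/4})$ in probability,
$Z_t$ is polynomially bounded almost surely, and
$$\limsup_{t\to\infty}\frac{L_t}{\sqrt{t\log t}}\leq\sqrt{\frac{d-2}{2}}\quad\text{almost surely}$$
(Theorem \ref{thm:gap}).
For instance, no branching structure gives $Z_t\asymp e^{\sqrt t}$ or $L_t\asymp t^{2/3}$.
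\item[(ii)] Let $d\geq3$. A regularly varying function $\varphi$ of positive index
is the growth order of some branching Brownian motion if and only if
$$\int^{\infty}\varphi(t)^2\,t^{-d/2}\dd t<\infty.$$
The constant $\sqrt{(d-2)/2}$ in (i) is attained (Theorem \ref{thm:test}).
\item[(iii)] Suppose that the birth rate has a positive limit at infinity
and exceeds the death rate there by $\gamma(d-2-\gamma)/(2|x|^2)$, where $2<\gamma<(d-2)/2$
(see Assumption \ref{assum:h}).
On survival, the distance from the origin to the nearest particle, divided by
$t^{(d-2\gamma)/(2(d-\gamma-2))}$, converges in law to a mixture of Weibull distributions.
The particles at this scale converge to an equilibrium of a super-Brownian motion,
and they form a mixed Poisson number of recently founded families (Theorem \ref{thm:tip}).
\end{enumerate}

Engl\"ander and Kyprianou \cite{EK04} proved a dichotomy between local extinction
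and local exponential growth for branching diffusions.
The part of (i) on local survival is close to their result and to \cite{S18,S19},
and we prove it by standard arguments.
Our contribution is the description of the whole population on the event of local extinction,
whatever the sign of $\lambda$.
When $\lambda\geq0$, polynomial bounds for the \emph{mean} population follow from estimates
of Schr\"odinger semigroups. Simon \cite{Si80} obtained the exponent $d/2$,
which Ouhabaz \cite{O06} and Vogt \cite{V19} lowered to $d/4$.
Davies and Simon \cite{DS91} analyzed inverse square potentials.
The mean can exceed the true population by a power of $t$ (Example \ref{exam:mean}),
so these bounds do not give (i) even for $\lambda\geq0$.

Recently, Rossi and Tough \cite{RT26} showed that, for a uniformly positive branching rate,
survival without local survival is impossible if $d\leq6$
and is possible with inverse square potentials if $d\geq7$.
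They also discuss $d\leq2$ under weaker conditions.
Note that our exponent $(d-2)/4$ exceeds one exactly when $d\geq7$.
In \cite[Problem 1.30]{RT26}, they ask for the location, the extremal point process
and the genealogy of the inner tip in their example.
Assertion (iii) answers this for coefficients strictly below the Hardy constant,
provided that the birth rate has a limit at infinity. We do not treat the Hardy constant itself.
Related questions on empty balls and hitting probabilities for homogeneous critical branching
were studied in \cite{Re02,DIP89}.

The proof of (i) has two steps.
First, we weight the process by $e^{-W}$, where $W$ is the total time spent by all particles in the unit ball.
The weighted first moments form a Feynman-Kac semigroup which always has a finite Green operator.
Second, we estimate such semigroups without any knowledge of the potential.
For the total mass, we use the wave equation method of \cite{CGT82,Si04}.
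For the mass reaching a sphere, we prove a one-sided version of Hadamard's variational formula
and combine it with an exponential weight estimate of Agmon type.

The paper is arranged as follows.
Section \ref{sect:results} contains the model, the results and examples.
In Section \ref{sect:fk}, we prove the estimates of Feynman-Kac semigroups.
The three theorems are proved in Sections \ref{sect:gap}, \ref{sect:test} and \ref{sect:tip}.

We write $U_r=\{x\in\R^d\mid |x|<r\}$ and $D=U_1$, and $\omega$ for the area of the unit sphere.
The inner product and norm of $L^2(\R^d)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.
The letters $c,c',C$ stand for positive constants whose values may change.

\section{Preliminaries and results}\label{sect:results}
\subsection{Kato class measures and Feynman-Kac semigroups}

Let $(B_t,P_x)$ be the Brownian motion on $\R^d$, $G_\alpha(x,y)$ its resolvent density
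and $\tau_r$ its exit time from $U_r$.
The Kato class $\cK$ consists of the positive Radon measures $\mu$ such that
$\sup_x\int G_\alpha(x,y)\mu({\rm d}y)\to0$ as $\alpha\to\infty$.
It contains all measures with bounded density, and singular ones such as the surface measure of a hyperplane.

For a difference $\sigma=\sigma^+-\sigma^-$ of Kato class measures, let $A_t^\sigma$ be the associated
continuous additive functional, and put
$$p_t^\sigma f(x)=E_x\bigl[e^{A_t^\sigma}f(B_t)\bigr],\qquad
\cE^\sigma(v,w)=\frac12\int\nabla v\cdot\nabla w\dd x-\int vw\dd\sigma.$$
We use the following standard facts (see \cite{ABM91,FOT11}).
The form $\cE^\sigma$ is closed and bounded below on $H^1(\R^d)$,
and its self-adjoint operator $\cH^\sigma$ satisfies $p_t^\sigma=e^{-t\cH^\sigma}$.
Killing at $\tau_r$ corresponds to restricting the form to $H_0^1(U_r)$.
We have $\sup_xp_t^\sigma1(x)\leq Ce^{Ct}$, and $p_1^\sigma$ is bounded from $L^2$ to $L^\infty$.
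There is a symmetric, jointly continuous kernel $p_t^\sigma(x,y)$.
It is strictly positive, since $p_t^0(x,y)^2\leq p_t^\sigma(x,y)p_t^{-\sigma}(x,y)$ by the Schwarz inequality.
Finally, for $v\in H^1(\R^d)$ and bounded Lipschitz $\eta$, the Leibniz rule gives
\begin{equation}\label{eq:ims}
\cE^\sigma(v,\eta^2v)=\cE^\sigma(\eta v,\eta v)-\frac12\int|\nabla\eta|^2v^2\dd x.
\end{equation}

\subsection{Branching Brownian motions}

Let $\mu\in\cK$, and let $\{p_n(x)\}_{n\geq0}$ be a probability distribution depending measurably on $x$,
with mean $Q(x)$.
Each particle moves as a Brownian motion until $A^\mu$, computed along its path,
exceeds an independent exponential variable of mean one.
If it is then at $y$, it is replaced by $n$ particles at $y$ with probability $p_n(y)$,
and these evolve independently by the same rule.
We write $\PP_x$ for the law of the system started from one particle at $x$,
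and $\{\cF_t\}$ for its filtration. This is the model of \cite{S18,S19,NS22}.

\begin{assum}\label{assum:b}\rm
The measures $\mu$ and $Q\mu$ belong to $\cK$, and $(1-p_0-p_1)\mu\neq0$.
\end{assum}

Put $\nu=(Q-1)\mu$, and let $\lambda$ be the bottom of the spectrum of $\cH^\nu$.
Let $Z_t(f)$ be the sum of $f$ over the particles alive at time $t$,
$Z_t(U)=Z_t(\one_U)$ and $Z_t=Z_t(1)$.
Let $L_t$ and $\ell_t$ be the largest and the smallest norm of these particles,
with $L_t=0$ and $\ell_t=\infty$ if $Z_t=0$. Put $L_t^*=\sup_{s\leq t}L_s$.
The event of \emph{local survival} is
$$\cS=\Bigl\{\liminf_{t\to\infty}\ell_t<\infty\Bigr\}.$$

The expected number of particles of generation $k$ born by time $1$ is at most $E_x[(A_1^{Q\mu})^k]/k!$.
Hence the number $Y_n$ of particles alive at some time in $[n,n+1]$ satisfies
$\EE_x[Y_n\mid\cF_n]\leq CZ_n$. In particular, there is no explosion.
A series of nonnegative adapted variables converges almost surely where the series of
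their conditional expectations does. Therefore, for any constants $a_n\geq0$,
\begin{equation}\label{eq:interp}
\Bigl\{\sum_na_nZ_n<\infty\Bigr\}\subset\Bigl\{\sum_na_nY_n<\infty\Bigr\},\quad\text{$\PP_x$-a.s.}
\end{equation}

\subsection{Results}

Our main result is the following.

\begin{thm}\label{thm:gap}
Under Assumption {\rm\ref{assum:b}}, the following assertions hold for every $x\in\R^d$.
\begin{enumerate}
\item[{\rm(i)}] $\PP_x(\cS)>0$ if and only if $\lambda<0$. Almost surely on $\cS$,
$$\lim_{t\to\infty}\frac{\log Z_t}{t}=-\lambda,\qquad
0<\liminf_{t\to\infty}\frac{L_t}{t}\leq\limsup_{t\to\infty}\frac{L_t}{t}\leq\sqrt{-2\lambda}.$$
If $p_0\equiv0$, then the lower limit is at least $\sqrt{-\lambda/2}$.
\item[{\rm(ii)}] If $d\leq2$, then the process dies out almost surely on $\cS^c$.
\item[{\rm(iii)}] If $d\geq3$, then almost surely on $\cS^c$, for all large $t$,
$$L_t^2\leq\frac{d-2}{2}\,t\log t+(d+4)\,t\log\log t.$$
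\item[{\rm(iv)}] If $d\geq3$, then there is a deterministic positive function $\varphi_*$,
independent of $x$, such that
$$\int_1^\infty\varphi_*(t)^2\,t^{-d/2}\dd t<\infty,\qquad\varphi_*(t)=o(t^{(d-2)/4}),$$
and $\{\one_{\cS^c}Z_t/\varphi_*(t)\}_{t\geq1}$ is tight under $\PP_x$.
Almost surely on $\cS^c$,
\begin{equation}\label{eq:as}
Z_t+\int_0^tZ_s\dd s=o(t^{(d+2)/4}\log t),
\end{equation}
and $Z_t=o(t^{(d-2)/4}\log t)$ if $p_0\equiv0$.
\end{enumerate}
\end{thm}

The two speeds in (i) are attained by compactly supported and by constant rates, respectively.
The next theorem shows that the leading constant in (iii) and the integral condition in (iv) are optimal.
It follows that the exponent in \eqref{eq:as} is optimal for the time integral;
we do not claim this for the term $Z_t$.

\begin{thm}\label{thm:test}
Let $d\geq3$, and let $\varphi$ be regularly varying at infinity with positive index.
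Then the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\int^\infty\varphi(t)^2\,t^{-d/2}\dd t<\infty$.
\item[{\rm(b)}] For some branching Brownian motion satisfying Assumption {\rm\ref{assum:b}},
$Z_t/\varphi(t)$ converges in probability to a finite random variable which is not almost surely zero.
\end{enumerate}
Under {\rm(a)}, the process can be chosen so that $p_2\equiv1$ and $\mu$ has a bounded density.
If the index of $\varphi$ is $(d-2)/4$, then this process also satisfies
$$\frac{L_t}{\sqrt{t\log t}}\to\sqrt{\frac{d-2}{2}}$$
in probability on the event that the limit in {\rm(b)} is positive.
\end{thm}

For example, $t^{(d-2)/4}(\log t)^{-a}$ is a growth order if and only if $a>1/2$.

A population which survives on $\cS^c$ leaves a growing hole around the origin.
Our last result describes this hole under the following condition.

\begin{assum}\label{assum:h}\rm
Particles split in two at rate $\beta(x)$ and die at rate $\kappa(x)$,
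where $\beta$ and $\kappa$ are bounded and locally H\"older continuous.
\begin{enumerate}
\item[(i)] $\inf\beta>0$. As $|x|\to\infty$, $\beta(x)\to b$ and $V(x):=\beta(x)-\kappa(x)=O(|x|^{-2})$.
\item[(ii)] There are $\gamma\in(2,(d-2)/2)$ and a positive $C^2$ solution $h$ of $\Delta h/2+Vh=0$
such that $|x|^\gamma h(x)\to1$ and $|x|\nabla\log h(x)+\gamma x/|x|\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{assum}

Under this assumption, $M_t=Z_t(h)$ is a nonnegative martingale. Let $M_\infty$ be its limit, and put
$$\delta=d-2\gamma,\quad\zeta=d-\gamma-2,\quad r_t=t^{\delta/(2\zeta)},\quad
c_\delta=\frac{2^{1-\delta/2}}{\omega\,\Gamma(\delta/2)}.$$
Since $2<\delta<\zeta$, we have $r_t=o(\sqrt t)$.
Let $C_c^+$ be the set of nonnegative continuous functions on $\R^d$ with compact support.
For $f\in C_c^+$, let $v^f$ be the nonnegative solution of
\begin{equation}\label{eq:limit-pde}
\partial_sv=\frac12\Delta v+\frac{\gamma(d-2-\gamma)}{2|y|^2}\,v-bv^2\quad(y\neq0),\qquad v(0,\cdot)=f,
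\end{equation}
for which $|y|^\gamma v$ is bounded. Define
$$\Lambda(f)=\lim_{s\to\infty}\int v^f(s,y)|y|^{-\gamma}\dd y,\qquad
\Lambda_*=\sup\{\Lambda(f)\mid f\in C_c^+,\ {\rm supp}\,f\subset D\}.$$
Lemma \ref{lem:mass} below shows that these objects are well defined and that $0<\Lambda_*<\infty$.

\begin{thm}\label{thm:tip}
Let Assumption {\rm\ref{assum:h}} hold and $x\in\R^d$.
Then the process survives with positive probability,
and the event of survival equals $\{M_\infty>0\}$ almost surely.
For $\rho>0$, put $\Theta_\rho=c_\delta\Lambda_*\rho^\zeta M_\infty$.
\begin{enumerate}
\item[{\rm(i)}] For every event $A$,
$$\lim_{t\to\infty}\PP_x(A\cap\{\ell_t>\rho r_t\})=\EE_x\bigl[e^{-\Theta_\rho};A\bigr].$$
\item[{\rm(ii)}] Define a random measure $X_t$ by $X_t(f)=r_t^{-2}Z_t(f(\cdot/r_t))$.
Then $(X_t,\ell_t/r_t)$ converges in law to $(X,{\rm dist}(0,{\rm supp}\,X))$,
where measures carry the vague topology and
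$$E\bigl[e^{-X(f)}\bigr]=\EE_x\bigl[\exp(-c_\delta\Lambda(f)M_\infty)\bigr],\quad f\in C_c^+.$$
\item[{\rm(iii)}] Let $n_t(s)$ be the number of particles at time $s$
which have a descendant in $\overline{U_{\rho r_t}}$ at time $t$. Then for every $k\geq0$,
$$\lim_{S,T\to\infty}\limsup_{t\to\infty}\PP_x\bigl(n_t(T)\neq n_t(t-Sr_t^2)\bigr)=0,$$
$$\lim_{T\to\infty}\limsup_{t\to\infty}
\Bigl|\PP_x(n_t(T)=k)-\EE_x\bigl[e^{-\Theta_\rho}\Theta_\rho^k/k!\bigr]\Bigr|=0.$$
\end{enumerate}
\end{thm}

Given $M_\infty$, the measure $X$ is the large time limit of the superprocess with log-Laplace equation
\eqref{eq:limit-pde} started from $c_\delta M_\infty|y|^{-\gamma}{\rm d}y$.
By (iii), two lineages near the inner tip separated either at a time $t-O(r_t^2)$ or at a time $O(1)$.

\subsection{Examples}

\begin{exam}\label{exam:mean}\rm
Let $d\geq4$, $0<\gamma<d/2$ and $h(x)=(1+|x|^2)^{-\gamma/2}$. Consider binary splitting at the rate
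$$\beta(x)=-\frac{\Delta h(x)}{2h(x)}=\frac{\gamma\,(d+(d-2-\gamma)|x|^2)}{2(1+|x|^2)^2}.$$
By \eqref{eq:h-transform} and Lemma \ref{lem:bessel} below, $\EE_x[Z_t]\asymp t^{\gamma/2}$.
Hence $\PP_x(\cS)=0$.
For $\gamma>(d-2)/2$, Theorem \ref{thm:gap} (iv) shows that $Z_t$ is almost surely
smaller than its mean by a power of $t$.
\end{exam}

\begin{exam}\rm
Let $d\geq7$ and $d-4<a<(d-2)^2/8$.
Suppose that $V$ is radial and $V(x)\leq a|x|^{-2}$, with equality for large $|x|$.
The smaller root $\gamma$ of $\gamma(d-2-\gamma)=2a$ lies in $(2,(d-2)/2)$.
Let $h$ be the radial solution of $\Delta h/2+Vh=0$ with $h(0)=1$.
By Sturm comparison with $r^{-\gamma}$, the function $r^\gamma h(r)$ is nondecreasing.
Thus $h>0$, and $h(r)=a_1r^{-\gamma}+a_2r^{-(d-2-\gamma)}$ for large $r$ with $a_1>0$.
So $h/a_1$ satisfies Assumption \ref{assum:h} (ii).
For $d=10$ and $a=15/2$, we get $\gamma=3$, $\zeta=5$ and $r_t=t^{2/5}$.
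\end{exam}

\section{Estimates of Feynman-Kac semigroups}\label{sect:fk}

In this section, $\sigma$ is a difference of Kato class measures such that $\cH:=\cH^\sigma\geq0$,
and $g$ is a bounded nonnegative function vanishing outside $U_K$. We assume that
$$I(g):=\int_0^\infty\langle g,p_t^\sigma g\rangle\dd t<\infty.$$

\subsection{Total mass}

\begin{prop}\label{prop:mass}
The function $k(t)=\|(1+t\cH)^{-1}g\|^2$ is nonincreasing and $\int_0^\infty k(t)\dd t=I(g)$.
There is $C=C(d,K)$ such that
$$\int p_t^\sigma g(y)\dd y\leq Ct^{d/4}\sqrt{k(t)},\quad t\geq1.$$
\end{prop}

\begin{proof}
The first assertion follows from the spectral theorem,
because $\int_0^\infty(1+tz)^{-2}\dd t=1/z=\int_0^\infty e^{-tz}\dd t$.

Let $v,w\in L^2$ have supports at distance $\rho$, and put $\eta=\exp(a(\rho\wedge{\rm dist}(\cdot,{\rm supp}\,v)))$.
By \eqref{eq:ims} and $\cH\geq0$, we have
$\frac{\rm d}{{\rm d}t}\|\eta p_t^\sigma v\|^2\leq a^2\|\eta p_t^\sigma v\|^2$.
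Integrating up to time $t$ with $a=\rho/t$, we get the Davies-Gaffney estimate
$$|\langle p_t^\sigma v,w\rangle|\leq e^{-\rho^2/(2t)}\|v\|\,\|w\|.$$
For a nonnegative self-adjoint operator, this estimate is equivalent to finite speed of propagation
\cite[Theorem 2]{Si04}: $\cos(s\sqrt{2\cH})$ enlarges supports by at most $|s|$.
We also have
$$p_t^\sigma=\int_{\R}\phi(s)\cos(s\sqrt{2t\cH})\dd s,\qquad\phi(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}}.$$

Take a smooth $\chi$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. For $j\geq0$, put
$$F_j(z)=\int_{\R}\chi(|s|-j+1)\phi(s)\cos(sz)\dd s.$$
Integrating by parts twice, we obtain $(1+z^2/2)|F_j(z)|\leq Ce^{-j^2/4}$.
Let $O_0=U_{K+\sqrt t}$, and $O_j=U_{K+(j+1)\sqrt t}\setminus U_{K+j\sqrt t}$ for $j\geq1$.
The values $|s|<j$ do not contribute to $p_t^\sigma g$ on $O_j$,
so $p_t^\sigma g=F_j(\sqrt{2t\cH})g$ there. By the Schwarz inequality,
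$$\int p_t^\sigma g\dd y\leq\sum_{j\geq0}|O_j|^{1/2}\,\|F_j(\sqrt{2t\cH})g\|
\leq Ct^{d/4}\sqrt{k(t)}\sum_{j\geq0}(j+1)^{d/2}e^{-j^2/4}.$$
The last series converges, which finishes the proof.
\end{proof}

\subsection{Mass reaching a sphere}

For $\alpha\geq0$ and $r>K$, define
$$N_\alpha(r)=\int g(y)E_y\bigl[e^{-\alpha\tau_r+A_{\tau_r}^\sigma}\bigr]\dd y.$$
Let $\alpha>0$. Then $H^1(\R^d)$ is a Hilbert space with the inner product
$\cE_\alpha=\cE^\sigma+\alpha\langle\cdot,\cdot\rangle$.
Let $G_\alpha^\sigma=\int_0^\infty e^{-\alpha t}p_t^\sigma\dd t$ and $v=G_\alpha^\sigma g$.
Let $v_r$ be the orthogonal projection of $v$ onto $H_0^1(U_r)$.
It is the $\alpha$-resolvent of $g$ for the semigroup killed at $\tau_r$.
With $v_\infty=v$ and $J(r)=\cE_\alpha(v_r,v_r)$, we have
\begin{equation}\label{eq:pyth}
J(r')-J(r)=\cE_\alpha(v_{r'}-v_r,v_{r'}-v_r)\quad(r<r'\leq\infty),\qquad J(\infty)=\langle g,v\rangle\leq I(g).
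\end{equation}
The next lemma replaces Hadamard's formula for the variation of the Green function with the domain.

\begin{lem}\label{lem:hadamard}
For $\alpha>0$ and $R\geq K$,
\begin{equation}\label{eq:hadamard}
\int_R^\infty N_\alpha(r)^2\,r^{1-d}\dd r\leq\omega\,(J(\infty)-J(R)).
\end{equation}
Consequently, $\int_K^\infty N_0(r)^2r^{1-d}\dd r\leq\omega I(g)$.
\end{lem}

\begin{proof}
Let $f\in L^2\cap L^\infty$. Then $G_\alpha^\sigma|f|$ is bounded.
By the strong Markov property and symmetry,
\begin{equation}\label{eq:dynkin}
\int g(y)E_y\bigl[e^{-\alpha\tau_r+A_{\tau_r}^\sigma}G_\alpha^\sigma f(B_{\tau_r})\bigr]\dd y
=\langle v-v_r,f\rangle=\cE_\alpha(v-v_r,G_\alpha^\sigma f).
\end{equation}
For small $\varepsilon>0$, let $\psi(y)=(1-||y|-r|/\varepsilon)_+$ and $\psi_n=nG_{\alpha+n}^\sigma\psi\geq0$.
Then $\psi_n\to\psi$ pointwise and in the $\cE_\alpha$-norm.
The resolvent equation gives $\psi_n=G_\alpha^\sigma(n(\psi-\psi_n))$.
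Since $\psi=1$ on $\partial U_r$ and $\psi\in H_0^1(U_{r+\varepsilon})$,
\eqref{eq:dynkin} and Fatou's lemma yield
$$N_\alpha(r)\leq\cE_\alpha(v-v_r,\psi)=\cE_\alpha(v_{r+\varepsilon}-v_r,\psi).$$
As $\sigma^\pm$ are Radon measures, $\cE_\alpha(\psi,\psi)=\omega r^{d-1}/\varepsilon+O(1)$ when $\varepsilon\to0$.
By \eqref{eq:pyth} and the Schwarz inequality,
$$N_\alpha(r)^2\leq\omega r^{d-1}J'(r)$$
wherever the nondecreasing function $J$ is differentiable. Integration gives \eqref{eq:hadamard}.
The last assertion follows by letting $\alpha\downarrow0$.
\end{proof}

\begin{prop}\label{prop:hit}
Let $t>0$ and $R\geq K+\sqrt{3t}$. Then there is $r\in(K,R]$ such that
$$\int g(y)E_y\bigl[e^{A_{\tau_r}^\sigma};\tau_r\leq t\bigr]\dd y
\leq e^3\sqrt{\omega I(g)}\;\frac{R^{d/2}}{\sqrt t}\exp\Bigl(-\frac{(R-K)^2}{2t}\Bigr).$$
\end{prop}

\begin{proof}
Put $\theta=(R-K)/t$, $\alpha=\theta^2/2$, $R_1=R-1/\theta$ and $R_2=R-2/\theta$.
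By assumption, $R_2\geq K+1/\theta$.
If $\eta$ is bounded, Lipschitz and zero on $U_K$, then $\cE_\alpha(v,\eta^2v)=\langle g,\eta^2v\rangle=0$.
Hence \eqref{eq:ims} and $\cH\geq0$ give
\begin{equation}\label{eq:agmon}
\theta^2\int\eta^2v^2\dd y\leq2\cE_\alpha(\eta v,\eta v)=\int|\nabla\eta|^2v^2\dd y.
\end{equation}

First let $\eta(y)$ equal $\theta(|y|-K)_+$ for $|y|\leq K+1/\theta$,
and $e^{\theta((|y|\wedge R_2)-K)-1}$ otherwise.
On $\{K+1/\theta<|y|<R_2\}$ we have $|\nabla\eta|=\theta\eta$, so this region cancels in \eqref{eq:agmon}.
What remains is
$$\theta^2e^{2\theta(R-K)-6}\int_{|y|>R_2}v^2\dd y\leq\theta^2\|v\|^2\leq2J(\infty)\leq2I(g).$$
Next let $\eta(y)=1\wedge\theta(|y|-R_2)_+$. Then $(1-\eta)v\in H_0^1(U_{R_1})$, and so
$$J(\infty)-J(R_1)\leq\cE_\alpha(\eta v,\eta v)
\leq\frac{\theta^2}{2}\int_{|y|>R_2}v^2\dd y\leq I(g)e^{6-2\theta(R-K)}.$$
By Lemma \ref{lem:hadamard}, some $r\in[R_1,R]$ satisfies
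$$N_\alpha(r)^2\leq\omega\theta R^{d-1}I(g)e^{6-2\theta(R-K)}.$$
The quantity to be estimated is at most $e^{\alpha t}N_\alpha(r)$.
Since $\theta\leq R/t$, the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sect:gap}
\subsection{Preliminary lemmas}

We call an event \emph{hereditary} if it occurs for the whole system
whenever it occurs for the descendants of one particle alive at some time $s$, with the clock restarted at $s$.

\begin{lem}\label{lem:01}
Let $A$ be hereditary, and suppose that $\PP_y(A)>0$ on a set of $y$ of positive Lebesgue measure.
Then for every $x$, we have $\PP_x(A)>0$ and $\PP_x(\cS\setminus A)=0$.
\end{lem}

\begin{proof}
Let $w(y)=\PP_y(A)$. Considering the event that no branching occurs before time $1$, we get $w\geq p_1^{-\mu}w$.
Hence $\inf_{U_r}w>0$ for each $r$.
If $Z_t(U_r)\geq1$, then $\PP_x(A\mid\cF_t)\geq\inf_{U_r}w$.
On $\cS$, some $U_r$ is occupied at arbitrarily large rational times.
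L\'evy's zero-one law then shows that $\one_A>0$.
\end{proof}

Define
$$W=\int_0^\infty Z_t(D)\dd t,\qquad u(x)=\EE_x\bigl[e^{-W}\bigr].$$
The initial particle may stay in $D$ without branching for any given time.
Thus Lemma \ref{lem:01} applies to $\{W\geq n\}$ for all $n$.
Since there is no explosion, we conclude that $\cS=\{W=\infty\}$ almost surely. Put
\begin{equation}\label{eq:sigma}
Q_u(y)=\sum_{n\geq1}np_n(y)u(y)^{n-1},\qquad\sigma=(Q_u-1)\mu-\one_D\dd y.
\end{equation}
As $Q_u\leq Q$, this $\sigma$ is a difference of Kato class measures.

Let $\tau$ be a constant time or one of the times $\tau_r$,
and let $\Phi\geq0$ be a measurable functional of a path stopped at $\tau$.
We write $Z_\tau[\Phi]$ for the sum of $\Phi$ over the ancestral paths of those particles
which are alive at the time $\tau$ of their own ancestral path.

\begin{lem}\label{lem:many}
With $\sigma$ as in \eqref{eq:sigma},
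$$\EE_x\bigl[Z_\tau[\Phi]\bigr]=E_x\bigl[e^{A_\tau^\nu}\Phi\bigr],\qquad
\EE_x\bigl[e^{-W}Z_\tau[\Phi]\bigr]=E_x\bigl[e^{A_\tau^\sigma}\Phi\,u(B_\tau)\bigr].$$
\end{lem}

\begin{proof}
The first identity is the usual many-to-one formula, and we follow its proof for the second.
Consider a particle of generation $k$ counted in $Z_\tau[\Phi]$.
Then $W$ is the sum of three parts: the time spent in $D$ by its ancestral path before $\tau$,
the contributions of the families born off this path at the $k$ splitting times,
and the contribution of its own family after $\tau$.
Given the path and the splittings along it, these families are independent copies of the process.
A splitting at $y$ into $n$ particles offers $n$ choices of the next ancestor
and produces the factor $u(y)^{n-1}$. Therefore generation $k$ contributes
$$E_x\Bigl[\exp\Bigl(-A_\tau^\mu-\int_0^\tau\one_D(B_s)\dd s\Bigr)
\frac{(A_\tau^{Q_u\mu})^k}{k!}\,\Phi\,u(B_\tau)\Bigr].$$
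It remains to sum over $k$.
\end{proof}

\subsection{The event of local extinction}

\begin{proof}[Proof of Theorem {\rm\ref{thm:gap} (ii)--(iv)}]
Let $\sigma$ be as in \eqref{eq:sigma} and $g=u\one_D$.
If $g=0$ a.e., then the inequality $u\geq e^{-1}p_1^{-\mu}u$ shows that $u=0$ a.e.\ on $\R^d$.
Then $\EE_x[e^{-W}Z_1]=0$ by Lemma \ref{lem:many}, so $Z_1=0$ on $\cS^c$ and there is nothing to prove.
We thus assume that $g$ is not a.e.\ zero.

By Lemma \ref{lem:many},
$$\int_0^\infty p_t^\sigma g(y)\dd t=\EE_y\bigl[We^{-W};W<\infty\bigr]\leq1,$$
and hence $I(g)<\infty$.
The function $p_1^\sigma g$ is continuous and strictly positive.
So every bounded $f$ with compact support satisfies
\begin{equation}\label{eq:dominate}
|f|\leq Cp_1^\sigma g,\qquad
\int_0^\infty\langle f,p_t^\sigma f\rangle\dd t\leq I(|f|)\leq C^2I(g)<\infty.
\end{equation}
The spectral measure of such an $f$ is therefore carried by $(0,\infty)$.
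These functions are dense in $L^2$, so $\cH^\sigma\geq0$.
Consequently, Section \ref{sect:fk} applies to every bounded nonnegative function with compact support.

Fix $x$. Let $\Omega_K=\{L_1^*<K\}$ and $g_K=p_1^\sigma(x,\cdot)\one_{U_K}$,
and note that $\PP_x(\Omega_K)\to1$ as $K\to\infty$.
We use Lemma \ref{lem:many}, the bound $u\leq1$ and the Markov property at time $1$.
For $f\geq0$, $t\geq1$ and $K<r\leq R$, they give
\begin{align}
\EE_x\bigl[e^{-W}Z_t(f);\Omega_K\bigr]&\leq\langle g_K,p_{t-1}^\sigma f\rangle,\label{eq:w-mass}\\
\EE_x\bigl[e^{-W};\Omega_K,\ L_t^*>R\bigr]
&\leq\int g_K(y)E_y\bigl[e^{A_{\tau_r}^\sigma};\tau_r\leq t\bigr]\dd y.\label{eq:w-hit}
\end{align}
Indeed, on the event in \eqref{eq:w-hit}, some ancestral path has $|B_1|<K$ and $1<\tau_r\leq t$.
Recall that $e^{-W}>0$ almost surely on $\cS^c$.

(ii) If $d\leq2$, then $\int^\infty r^{1-d}\dd r=\infty$.
Lemma \ref{lem:hadamard} for $g_K$ thus gives $\inf_{r>K}N_0(r)=0$.
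By \eqref{eq:w-hit} with $t\to\infty$, we have $\sup_tL_t<\infty$ almost surely on $\cS^c$.
By \eqref{eq:w-mass} and \eqref{eq:dominate}, also $\int_1^\infty Z_t(U_r)\dd t<\infty$ there for every $r$.
Hence $\int_1^\infty Z_t\dd t<\infty$, which forces extinction.

(iii) Put
$$\Psi(t)=\frac{d-2}{2}\log t+(d+3)\log\log t,\qquad R(t)=\sqrt{t\Psi(t)}.$$
Since $R(t)/t\to0$, \eqref{eq:w-hit} and Proposition \ref{prop:hit} give, for large $t$,
$$\EE_x\bigl[e^{-W};\Omega_K,\ L_t^*>R(t)\bigr]
\leq Ct^{(d-2)/4}\Psi(t)^{d/4}e^{-\Psi(t)/2}\leq C(\log t)^{-(d+6)/4}.$$
As $d\geq3$, this is summable along $t_n=e^{\sqrt n}$.
So almost surely on $\cS^c$, we have $L_{t_n}^*\leq R(t_n)$ for all large $n$.
For $t\in[t_{n-1},t_n]$, we have $t_n/t\leq1+C/\log t$ and hence $R(t_n)^2\leq t(\Psi(t)+C)$.
This proves (iii).

(iv) Let $\varphi_*(t)=t^{d/4}\sqrt{k(t)}$, with $k$ as in Proposition \ref{prop:mass} for $g=u\one_D$.
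Since $k$ is nonincreasing and integrable, $k(t)=o(1/t)$, and $\varphi_*$ has the two stated properties.
By \eqref{eq:dominate}, $g_K\leq Cp_1^\sigma g$.
Hence \eqref{eq:w-mass} and Proposition \ref{prop:mass} yield
$$\EE_x\bigl[e^{-W}Z_t;\Omega_K\bigr]\leq C\int p_t^\sigma g\dd y\leq C\varphi_*(t),\quad t\geq1,$$
where $C$ depends on $x$ and $K$. This implies the tightness.

Let $a_n=n^{-(d+2)/4}/\log n$. By the Schwarz inequality,
$$\sum_{n\geq2}a_n\varphi_*(n)
\leq\Bigl(\sum_{n\geq2}k(n)\Bigr)^{1/2}\Bigl(\sum_{n\geq2}\frac1{n(\log n)^2}\Bigr)^{1/2}<\infty.$$
Thus $\sum a_nZ_n<\infty$, and then $\sum a_nY_n<\infty$ by \eqref{eq:interp}, almost surely on $\cS^c$.
Kronecker's lemma gives $\sum_{j\leq n}Y_j=o(1/a_n)$, which implies \eqref{eq:as}.
If $p_0\equiv0$, then $Z_t$ is nondecreasing, so $Z_t\leq t^{-1}\int_t^{2t}Z_s\dd s$.
This gives the last assertion.
\end{proof}

\subsection{The event of local survival}

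\begin{proof}[Proof of Theorem {\rm\ref{thm:gap} (i)}]
\emph{Step 1: if $\lambda\geq0$, then $\PP_x(\cS)=0$.}
Since $(1-p_0-p_1)\mu\neq0$, we have $\PP_y(Z_1(D)\geq2)>0$ for all $y$,
and hence $\PP_y(Z_n(D)\geq2^n)>0$.
By Lemma \ref{lem:01}, $\sup_{t\in{\mathbb Q}_+}Z_t(D)=\infty$ almost surely on $\cS$.

For $\alpha\in(0,1]$, the function $\psi=G_\alpha^\nu\one_D$ is bounded,
and $e^{-\alpha t}Z_t(\psi)$ is a supermartingale.
On $D$ we have $\psi\geq e^{-1}p_1^\nu\psi\geq c\int_D\psi\dd y$, with $c$ independent of $\alpha$.
By the maximal inequality,
$$\int_D\PP_y\Bigl(\sup_{t\in{\mathbb Q}\cap[0,1/\alpha]}Z_t(D)\geq n\Bigr)\dd y\leq\frac{e}{cn}.$$
Letting $\alpha\to0$ and then $n\to\infty$, we see that $w(y)=\PP_y(\cS)$ vanishes a.e.\ on $D$.
The inequalities $p_1^{-\mu}w\leq w\leq p_1^\nu w$ now give $w\equiv0$.

\emph{Step 2: lower bounds for $\lambda<0$.}
Let $c_0=\inf_{D\times D}p_1^{-\mu}>0$. For $y\in D$, $T>1$ and $j\geq1$,
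$$\PP_y(Z_T(D)\geq j)\geq c_0\int_D\PP_z(Z_{T-1}(D)\geq j)\dd z.$$
Hence $\{Z_{nT}(D)\}_n$ stochastically dominates a Galton-Watson process with mean
$m_T=c_0\langle\one_D,p_{T-1}^\nu\one_D\rangle$.
If $f$ is smooth with compact support and $\|f\|=1$, then $|f|\leq Cp_1^\nu\one_D$.
By Jensen's inequality, for $T>3$,
$$m_T\geq c\langle f,p_{T-3}^\nu f\rangle\geq ce^{-(T-3)\cE^\nu(f,f)}.$$
So for any $a\in(0,-\lambda)$, we can fix $T$ with $m_T>e^{aT}$.
Truncating the offspring law and using the Kesten-Stigum theorem, we find that
$$A_0=\{Z_{nT}(D)\geq e^{anT}\text{ for all large }n\}$$
has positive $\PP_y$-probability for $y\in D$.
Since $A_0\subset\cS$ and $\cS$ is hereditary, $\PP_x(\cS)>0$ for all $x$.

Each particle in $D$ undergoes no branching during a time $T$ with probability at least $c$.
By the Chebyshev inequality and the Borel-Cantelli lemma,
$\liminf t^{-1}\log Z_t\geq a$ almost surely on $A_0$.

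Next let $s\in(0,1)$, $z>0$ and $j=\lfloor(1-s)n\rfloor$.
Let $F_n$ be the event that $|B_t|>z(n+1)T$ for all $t\in[(n-j)T,(n-j+1)T]$.
Uniformly in $y\in D$, we have $P_y(F_n)\geq\exp(-z^2nT/(2s)+o(n))$. By the Schwarz inequality,
$$E_y\bigl[e^{-A^\mu_{(n-j+1)T}};F_n\bigr]\geq\frac{P_y(F_n)^2}{E_y[e^{A^\mu_{(n-j+1)T}}]}
\geq\exp\bigl(-(z^2/s+Cs)nT+o(n)\bigr),$$
where $C$ depends only on $\mu$.
Choose $s$ and then $z$ so small that $(1-s)a>z^2/s+Cs$.
Given that $Z_{jT}(D)\geq e^{ajT}$, the probability that none of these particles is alive and
outside $U_{z(n+1)T}$ throughout $[nT,(n+1)T]$ is summable in $n$.
Hence $\liminf L_t/t\geq z$ almost surely on $A_0$.
If $p_0\equiv0$, we instead follow one line of descent from each particle, which is a Brownian motion.
The condition is then $(1-s)a>z^2/(2s)$, and $s=1/2$ allows any $z<\sqrt{a/2}$.

The events $\{\liminf t^{-1}\log Z_t\geq a\}$ and $\{\liminf L_t/t\geq z\}$ are hereditary.
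By Lemma \ref{lem:01}, they occur almost surely on $\cS$. Letting $a\uparrow-\lambda$ gives the lower bounds.

\emph{Step 3: upper bounds for $\lambda<0$.}
Let $a>-\lambda$, and now put $\sigma=\nu-a\dd y$.
Then $\cH^\sigma\geq a+\lambda>0$, so Section \ref{sect:fk} applies.
We argue as for \eqref{eq:w-mass} and \eqref{eq:w-hit}, with the first identity of Lemma \ref{lem:many}.
Propositions \ref{prop:mass} and \ref{prop:hit} give, for $z>0$ and large $n$,
$$\EE_x[Z_n;\Omega_K]\leq Cn^{d/4}e^{an},\qquad
\PP_x(\Omega_K,\ L_n^*>zn)\leq Cn^{d/2}e^{(a-z^2/2)n}.$$
By \eqref{eq:interp} and the Borel-Cantelli lemma, almost surely
$\limsup t^{-1}\log Z_t\leq a$ and $\limsup L_t/t\leq\sqrt{2a}$.
Finally we let $a\downarrow-\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:test}}\label{sect:test}

In this section and the next, particles split in two at a bounded rate $\beta$
and die at a bounded rate $\kappa\geq0$.
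We write $V=\beta-\kappa$ and $p_t=p_t^{V{\rm d}x}$. The many-to-two formula (see \cite{HR17}) reads
\begin{equation}\label{eq:second}
\EE_x[Z_t(f)^2]=p_t(f^2)(x)+2\int_0^tp_s\bigl(\beta\,(p_{t-s}f)^2\bigr)(x)\dd s.
\end{equation}
Let $h$ be a bounded positive $C^2$ solution of $\Delta h/2+Vh=0$ such that $(1+|x|)|\nabla\log h|$ is bounded.
Let $(\xi_t,P_x^h)$ be the diffusion with generator $\Delta/2+\nabla\log h\cdot\nabla$.
By the Girsanov theorem,
\begin{equation}\label{eq:h-transform}
\EE_x[Z_t(f)]=p_tf(x)=h(x)E_x^h[(f/h)(\xi_t)].
\end{equation}
In particular, $M_t=Z_t(h)$ is a martingale.
By \eqref{eq:second}, it is bounded in $L^2$, so that $\EE_x[M_\infty]=h(x)$, as soon as
\begin{equation}\label{eq:l2}
\int_0^\infty p_s(\beta h^2)(x)\dd s<\infty.
\end{equation}

\begin{lem}\label{lem:bessel}
Suppose that $x\cdot\nabla\log h(x)\to-\gamma$ as $|x|\to\infty$, where $\delta=d-2\gamma>0$.
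Then $E_x^h[|\xi_t|^{2k}]\leq C_k(t+|x|^2)^k$ for every integer $k\geq1$.
Moreover, $|\xi_t|^2/t$ converges in law to a chi-square variable $\chi_\delta^2$ with $\delta$ degrees of freedom.
\end{lem}

\begin{proof}
The function $\delta(x)=d+2x\cdot\nabla\log h(x)$ is bounded and tends to $\delta$. By It\^o's formula,
$$\frac{\rm d}{{\rm d}t}E_x^h[|\xi_t|^{2k}]=kE_x^h\bigl[(\delta(\xi_t)+2k-2)|\xi_t|^{2k-2}\bigr].$$
The moment bounds follow by induction.
The diffusion is irreducible and its symmetrizing measure $h^2{\rm d}x$ is infinite,
so $|\xi_t|\to\infty$ in probability.
A second induction now gives $t^{-k}E_x^h[|\xi_t|^{2k}]\to\delta(\delta+2)\cdots(\delta+2k-2)$.
These are the moments of $\chi_\delta^2$, and they determine its law.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:test}}]
Assume (b). By Theorem \ref{thm:gap} (i), the event $\cS$ is null.
If $\varphi/\varphi_*$ were unbounded at infinity, then Theorem \ref{thm:gap} (iv) would force the limit to vanish.
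Hence $\varphi\leq C\varphi_*$ for large $t$, and (a) follows.

Assume (a), and let $\gamma/2$ be the index of $\varphi$. Then $0<\gamma\leq(d-2)/2$.
By the smooth variation theorem \cite[Theorem 1.8.2]{BGT87},
we may replace $\varphi$ by an asymptotically equivalent smooth function such that $h_0(r)=1/\varphi(r^2)$ satisfies
$rh_0'/h_0\to-\gamma$ and $r^2h_0''/h_0\to\gamma(\gamma+1)$. Then
$$-r^2\Delta h_0/h_0\to\gamma(d-2-\gamma)>0,$$
so $j(r)=-r^{d-1}h_0'(r)$ is positive and strictly increasing for large $r$.
Modify $j$ on a bounded interval so that it is smooth and increasing on $[0,\infty)$ and a multiple of $r^d$ near $0$.
Define the radial functions
$$h(r)=\int_r^\infty j(s)s^{1-d}\dd s,\qquad\beta=-\frac{\Delta h}{2h}=\frac{j'}{2r^{d-1}h}.$$
Then $h=h_0$ for large $r$, and $\beta$ is bounded, nonnegative and $O(r^{-2})$.
We take $\kappa=0$, and we may assume that $\varphi(t)=1/h(\sqrt t)$ for all $t\geq0$.

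By (a), $G(r)=\int_r^\infty h(s)^{-2}s^{1-d}\dd s$ is finite.
The formula for the Green function of the one-dimensional diffusion $|\xi_t|$ gives
$$\int_0^\infty p_s(\beta h^2)(x)\dd s=2h(x)\int_0^\infty G(r\vee|x|)\beta(r)h(r)^3r^{d-1}\dd r.$$
We have $G(r)h(r)^2r^{d-1}\leq r^{1+o(1)}$ at infinity.
This follows from Karamata's theorem if $\gamma<(d-2)/2$,
and from the boundedness of $G$ on $[1,\infty)$ otherwise.
As $\beta h\leq r^{-2-\gamma+o(1)}$, condition \eqref{eq:l2} holds.

The function $\varphi$ is increasing, and for some integer $k$ we have
$\varphi(sz)\leq C\varphi(s)(1+z)^k$ for $s\geq1$ and $z\geq0$.
Since $p_t1(y)=h(y)E_y^h[\varphi(|\xi_t|^2)]$, Lemma \ref{lem:bessel} yields
$$p_t1(y)\leq Ch(y)\varphi(1+t+|y|^2)\leq C(1+h(y)\varphi(t)),\qquad
\frac{p_t1(y)}{\varphi(t)}\to c_1h(y),$$
where $c_1=E[\chi_\delta^\gamma]$.
Thus for fixed $T$, $\EE_x[Z_t\mid\cF_T]/\varphi(t)\to c_1M_T$ almost surely.
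By the branching property, \eqref{eq:second} and the identity $\int_0^tp_s\beta\dd s=p_t1-1$,
\begin{align*}
\EE_x\bigl[(Z_t-\EE_x[Z_t\mid\cF_T])^2\bigr]
&\leq p_t1(x)+2\int_T^tp_s\bigl(\beta\,(p_{t-s}1)^2\bigr)(x)\dd s\\
&\leq Cp_t1(x)+C\varphi(t)^2\int_T^\infty p_s(\beta h^2)(x)\dd s.
\end{align*}
Divide by $\varphi(t)^2$, and let $t\to\infty$ and then $T\to\infty$.
We obtain $Z_t/\varphi(t)\to c_1M_\infty$ in probability, which proves (b).

Finally let $\gamma=(d-2)/2$. The upper bound for $L_t$ is Theorem \ref{thm:gap} (iii).
Let $0<a<\gamma$, and choose $\varepsilon\in(0,1)$ with $a/(2(1-\varepsilon))<\gamma/2-\varepsilon$.
On $\{M_\infty>0\}$, we have $Z_{\varepsilon t}\geq t^{\gamma/2-\varepsilon}$ outside an event of vanishing probability.
Follow one line of descent from each of these particles.
By Anderson's inequality, each line has norm larger than $\sqrt{at\log t}$ at time $t$ with probability at least
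$$P_0\bigl(|B_{(1-\varepsilon)t}|>\sqrt{at\log t}\bigr)=t^{-a/(2(1-\varepsilon))+o(1)}.$$
The lines are conditionally independent, so one of them does so with probability tending to one.
\end{proof}

\section{Proof of Theorem \ref{thm:tip}}\label{sect:tip}

Throughout this section, Assumption \ref{assum:h} holds.
We fix $\varepsilon\in(0,1)$ so small that
$$a:=2+\varepsilon(\gamma-2)<\delta,$$
and note that $2<a<\gamma$. For $r\geq1$, put
$$h_r(y)=r^\gamma h(ry),\qquad w_r(y)=(r^{-2}+|y|^2)^{-1}.$$
Then $h_r\asymp w_r^{\gamma/2}$ and $r^2|V(ry)|\leq Cw_r(y)$. All constants below are independent of $r$.

\subsection{Heat kernel estimates}

Let $m({\rm d}y)=h(y)^2{\rm d}y$, and let $q_t(x,y)$ be the symmetric transition density of $\xi_t$ with respect to $m$.
Since $h^2\asymp(1+|y|^2)^{-\gamma}$ and $2\gamma<d$,
the space $(\R^d,m)$ satisfies volume doubling and the Poincar\'e inequality \cite{GS05}.
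Hence the parabolic Harnack inequality and the scale invariant H\"older estimate hold, and
\begin{equation}\label{eq:gauss}
q_t(x,y)\leq Ct^{-d/2}(1+|x|+\sqrt t)^{2\gamma}e^{-c|x-y|^2/t}
\end{equation}
(see \cite{St96,GS05}).
The factor before the exponential is comparable to the reciprocal of the $m$-measure
of the ball of radius $\sqrt t$ around $x$.

\begin{lem}\label{lem:heat}
\begin{enumerate}
\item[{\rm(i)}] For fixed $x$, $t^{\delta/2}q_t(x,y)$ is bounded for $t\geq1$ and $y\in\R^d$.
It tends to $c_\delta$ when $t\to\infty$ and $|y|/\sqrt t\to0$.
\item[{\rm(ii)}] $E_x^h[(1+|\xi_t|)^{-a}]\leq C(1+|x|+\sqrt t)^{-a}$ for all $x$ and $t$.
\item[{\rm(iii)}] For each $c>0$, there are $c'$ and $C$ such that for all $r\geq1$, $s\geq0$ and $y$,
$$E_{ry}^h\bigl[e^{-c|\xi_{r^2s}|^2/r^2}\bigr]\leq C(1+s)^{-\delta/2}e^{-c'|y|^2/(1+s)}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Boundedness follows from \eqref{eq:gauss}.
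By the H\"older estimate, the oscillation of $t^{\delta/2}q_t(x,\cdot)$ on $U_{z\sqrt t}$
tends to $0$ as $z\to0$, uniformly in $t\geq2$.
We have $m(U_R)\sim\omega R^\delta/\delta$.
So by Lemma \ref{lem:bessel}, the $m$-average of $t^{\delta/2}q_t(x,\cdot)$ over $U_{z\sqrt t}$
converges to $\delta P(\chi_\delta<z)/(\omega z^\delta)$. This tends to $c_\delta$ as $z\to0$.

(ii) Put $R=1+|x|+\sqrt t$. We may assume $R\geq8$, and only the region $|y|<R/4$ needs attention.
There, either $\sqrt t\geq R/4$ or $|x-y|\geq3R/8$.
In both cases \eqref{eq:gauss} gives $q_t(x,y)\leq CR^{-\delta}$.
It remains to note that $\int_{U_R}(1+|y|)^{-a}m({\rm d}y)\leq CR^{\delta-a}$.

(iii) For $s\geq1$, we use \eqref{eq:gauss} with the two points exchanged. It bounds the left side by
$$Cs^{-\delta/2}\int e^{-c|z|^2}e^{-c'|y-z|^2/s}(1+|z|)^{2\gamma}|z|^{-2\gamma}\dd z,$$
which gives the claim.
For $s\leq1$, \eqref{eq:gauss} and volume doubling show that
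$P_{ry}^h(|\xi_{r^2s}-ry|>r|y|/2)\leq Ce^{-c'|y|^2}$, which suffices.
\end{proof}

Since $h\leq C(1+|x|)^{-a}$, part (ii) gives
\begin{equation}\label{eq:h2}
p_t(h^2)(x)\leq Ch(x)(1+|x|+\sqrt t)^{-a}.
\end{equation}
Thus \eqref{eq:l2} holds, and $\PP_x(M_\infty>0)>0$.

\subsection{The nonlinear equation}

For a measurable $u_0$ with values in $[0,1]$, let $1-u(t,x)$ be the $\PP_x$-expectation
of the product of $1-u_0$ over the particles alive at time $t$. Then $u$ is the bounded solution of
\begin{equation}\label{eq:kpp}
\partial_tu=\frac12\Delta u+Vu-\beta u^2,\qquad u(0,\cdot)=u_0.
\end{equation}
We use two kinds of initial data:
\begin{align*}
\text{(A)}\quad&u_0(x)=1-\exp(-r^{-2}f(x/r))\ \text{ with }f\in C_c^+;\\
\text{(B)}\quad&u_0(x)=\one_{\{|x|\leq\rho r\}}\ \text{ with }\rho>0.
\end{align*}
Put
$$v_r(s,y)=r^2u(r^2s,ry),\qquad\Lambda_r(s)=\int v_r(s,y)h_r(y)\dd y.$$
The function $v_r$ solves \eqref{eq:kpp} with the coefficients $r^2V(r\,\cdot)$ and $\beta(r\,\cdot)$.
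The corresponding linear equation preserves integrals against $h_r$. Hence
\begin{equation}\label{eq:mass-loss}
\Lambda_r(s)-\Lambda_r(s')=\int_s^{s'}\!\!\int\beta(ry)v_r(\tau,y)^2h_r(y)\dd y\dd\tau,\quad s<s'.
\end{equation}
We have $|\Delta w_r|\leq Cw_r^2$ and $\inf\beta>0$.
So for every sufficiently large constant $C_0$, the Keller-Osserman type functions
$C_0w_r$ and $C_0(1/s+w_r)$ are supersolutions. In particular, for any initial data in $[0,1]$,
\begin{equation}\label{eq:ko}
v_r(s,y)\leq C(1/s+w_r(y)).
\end{equation}

\begin{lem}\label{lem:apriori}
For $s\geq0$ in case {\rm(A)}, and for $s\geq1$ in case {\rm(B)},
\begin{gather}
v_r(s,y)\leq C\min\bigl\{w_r(y),\ h_r(y)(1+s)^{-\delta/2}e^{-c|y|^2/(1+s)}\bigr\},\label{eq:two}\\
\int v_r(s,y)^2h_r(y)\dd y\leq C(1+s)^{-1-\varepsilon\zeta/2}.\label{eq:loss}
\end{gather}
If $f$ is replaced by $\theta f$ with $\theta\in(0,1]$, then \eqref{eq:loss} holds with $C\theta^{1+\varepsilon}$ in place of $C$.
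\end{lem}

\begin{proof}
Let $s_0=0$ in case (A) and $s_0=1$ in case (B). We claim that
\begin{equation}\label{eq:start}
v_r(s_0,y)\leq Cw_r(y)e^{-c|y|^2}.
\end{equation}
In case (A), this holds because $v_r(0,\cdot)\leq f$.
In case (B), let $|y_0|=\rho_1>\rho$ and $z=(\rho_1-\rho)/2$.
On the ball of radius $z$ around $y_0$, the initial data vanish,
and a large multiple of $(z^2-|y-y_0|^2)^{-2}$ is a supersolution.
Hence $v_r\leq C$ on $\partial U_{\rho_1}$ at all times. By the Feynman-Kac formula,
\begin{equation}\label{eq:outside}
v_r(s,y)\leq Ce^{Cs}P_y\Bigl(\inf_{\tau\leq s}|B_\tau|\leq\rho_1\Bigr),\quad|y|\geq\rho_1.
\end{equation}
Together with \eqref{eq:ko}, this proves \eqref{eq:start}.

Comparison with $C_0w_r$ now gives the first bound in \eqref{eq:two}.
Since $\gamma>2$, we have $w_r/h_r\leq C(1+|y|)^{\gamma-2}$, so $v_r(s_0,y)\leq Ch_r(y)e^{-c|y|^2}$.
Comparison with the linear equation, \eqref{eq:h-transform} and Lemma \ref{lem:heat} (iii) give the second bound.
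For the data $\theta f$, the second bound gains a factor $\theta$.

Multiply the first bound to the power $1-\varepsilon$ by the second to the power $1+\varepsilon$.
The left side of \eqref{eq:loss} is then at most
$$C(1+s)^{-(1+\varepsilon)\delta/2}\int|y|^{-a-2\gamma}e^{-c|y|^2/(1+s)}\dd y
=C(1+s)^{-(a+\varepsilon\delta)/2}.$$
The integral converges because $a<\delta$. Since $a+\varepsilon\delta=2+\varepsilon\zeta$, we obtain \eqref{eq:loss}.
\end{proof}

\begin{lem}\label{lem:mass}
The solution $v^f$ exists and is unique, and $\Lambda(f)$ is well defined and nondecreasing in $f$.
We have $\Lambda(\theta f)=\theta\int f(y)|y|^{-\gamma}\dd y+O(\theta^{1+\varepsilon})$ as $\theta\to0$,
and $0<\Lambda_*<\infty$.
With $\Lambda=\Lambda(f)$ in case {\rm(A)} and $\Lambda=\Lambda_*\rho^\zeta$ in case {\rm(B)},
\begin{equation}\label{eq:mass-limit}
\lim_{S\to\infty}\limsup_{r\to\infty}|\Lambda_r(S)-\Lambda|=0.
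\end{equation}
\end{lem}

\begin{proof}
Consider case (A). The functions $z_r=v_r/h_r$ are uniformly bounded by \eqref{eq:two}, and they solve
$$\partial_sz=\frac12\Delta z+\nabla\log h_r\cdot\nabla z-\beta(ry)h_rz^2.$$
As $r\to\infty$, the coefficients and the initial data converge locally uniformly on $\R^d\setminus\{0\}$.
By local parabolic estimates, subsequences converge locally uniformly on $[0,\infty)\times(\R^d\setminus\{0\})$
to bounded nonnegative solutions of
$$\partial_sz=\frac12\Delta z-\frac{\gamma y}{|y|^2}\cdot\nabla z-b|y|^{-\gamma}z^2,\qquad z(0,y)=|y|^\gamma f(y).$$
This is \eqref{eq:limit-pde} for $v=|y|^{-\gamma}z$.
The radial part of the associated diffusion is a Bessel process of dimension $\delta>2$,
which neither reaches $0$ nor explodes.
The difference of two bounded nonnegative solutions solves a linear equation with nonpositive potential
and zero initial data, so it vanishes by the Feynman-Kac formula.
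Thus $v^f$ exists and is unique, and $v_r\to v^f$.

By \eqref{eq:two} and dominated convergence, $\Lambda_r(S)\to\int v^f(S,y)|y|^{-\gamma}\dd y$.
This limit is nonincreasing in $S$ by \eqref{eq:mass-loss}, and nondecreasing in $f$ by comparison.
Hence $\Lambda(f)$ exists and \eqref{eq:mass-limit} holds in case (A).
The expansion of $\Lambda(\theta f)$ follows from \eqref{eq:mass-loss} and Lemma \ref{lem:apriori},
and it shows that $\Lambda_*>0$.
Equation \eqref{eq:limit-pde} is invariant under $v\mapsto\rho^{-2}v(s/\rho^2,y/\rho)$. Therefore
\begin{equation}\label{eq:scaling}
\sup\{\Lambda(f)\mid f\in C_c^+,\ {\rm supp}\,f\subset U_\rho\}=\Lambda_*\rho^\zeta.
\end{equation}

Now consider case (B), and mark the objects of case (A) by a superscript $f$.
If ${\rm supp}\,f\subset U_\rho$, then $v_r\geq v_r^f$.
So $\liminf_{r\to\infty}\Lambda_r(S)\geq\Lambda_*\rho^\zeta$ for every $S$.
In particular, $\Lambda_*<\infty$ by \eqref{eq:two}.

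For the upper bound, let $\rho<\rho_1<\rho_2<\rho_3$ and $s,N>0$.
Take $f\in C_c^+$ supported in $U_{\rho_3}$ with $f=N$ on $U_{\rho_2}$.
Put $e_r=(v_r(s,\cdot)-v_r^f(0,\cdot))_+$.
The sum of $v_r^f$ and the solution of the linear equation with initial data $e_r$ is a supersolution. Hence
$$\Lambda_r(s+S)\leq\Lambda_r^f(S)+\int e_rh_r\dd y.$$
By \eqref{eq:outside}, the part of the last integral over $\{|y|\geq\rho_2\}$
tends to $0$ as $s\to0$, uniformly in $r$ and $N$.
By \eqref{eq:ko}, for large $r$ the remaining part is at most
$$C\int_{U_{\rho_2}}\bigl(C/s+C|y|^{-2}-N/2\bigr)_+|y|^{-\gamma}\dd y,$$
which tends to $0$ as $N\to\infty$ for fixed $s$.
It follows that $\limsup_{S\to\infty}\limsup_{r\to\infty}\Lambda_r(S)\leq\Lambda_*\rho_3^\zeta$.
We conclude by letting $\rho_3\downarrow\rho$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:tip}}]
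Take $r=r_t$, so that $r^\zeta=t^{\delta/2}$.
Let $u$ and $\Lambda$ correspond to either (A) or (B).
Fix $x$ and $S,T\geq1$, and let $t$ be large. By the Duhamel formula,
$$R_t:=p_{t-T-Sr^2}\,u(Sr^2,\cdot)-u(t-T,\cdot)\geq0,\qquad
\EE_x[Z_T(R_t)]=\int_{Sr^2}^{t-T}p_{t-\tau}\bigl(\beta u(\tau,\cdot)^2\bigr)(x)\dd\tau.$$
The kernel of $p_s$ is $h(x)h(y)q_s(x,y)$.
By Lemma \ref{lem:heat} (i), scaling and \eqref{eq:loss}, the times $\tau\leq t/2$ contribute at most
$$Ct^{-\delta/2}r^\zeta\int_S^\infty\!\!\int v_r(s,y)^2h_r(y)\dd y\dd s\leq CS^{-\varepsilon\zeta/2}.$$
For $\tau\geq t/2$, \eqref{eq:two} gives $u(\tau,\cdot)\leq Cr^\zeta\tau^{-\delta/2}h\leq Ch$.
Using \eqref{eq:h2}, we conclude that
\begin{equation}\label{eq:error}
\EE_x[Z_T(R_t)]\leq C(S^{-\varepsilon\zeta/2}+T^{1-a/2}),\qquad
\EE_x\bigl[Z_T(u(t-T,\cdot)^2)\bigr]\leq CT^{-a/2},
\end{equation}
with $C$ independent of $S$ and $T$.
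On the other hand, for each fixed $y$, Lemma \ref{lem:heat} (i) and \eqref{eq:two} show that
$$p_{t-T-Sr^2}\,u(Sr^2,\cdot)(y)=h(y)\int t^{\delta/2}q_{t-T-Sr^2}(y,rz)\,v_r(S,z)h_r(z)\dd z
=c_\delta\Lambda_r(S)h(y)+o(1).$$
Hence $Z_T(u(t-T,\cdot))=c_\delta\Lambda_r(S)M_T-Z_T(R_t)+o(1)$ almost surely as $t\to\infty$.
By \eqref{eq:mass-limit} and \eqref{eq:error}, letting $S\to\infty$ before $T$,
\begin{equation}\label{eq:key}
\lim_{T\to\infty}\limsup_{t\to\infty}
\EE_x\bigl[1\wedge|Z_T(u(t-T,\cdot))-c_\delta\Lambda M_\infty|\bigr]=0.
\end{equation}

\emph{Proof of} (i) \emph{and} (ii).
Let $\Phi_t=e^{-X_t(f)}$ in case (A), and $\Phi_t=\one_{\{\ell_t>\rho r_t\}}$ in case (B).
Then $\EE_x[\Phi_t\mid\cF_T]$ is the product of $1-u(t-T,\cdot)$ over the particles at time $T$.
It differs from $\exp(-Z_T(u(t-T,\cdot)))$ by at most $Z_T(u(t-T,\cdot)^2)$.
By \eqref{eq:error} and \eqref{eq:key},
$$\EE_x[\Phi_t;A]\to\EE_x\bigl[e^{-c_\delta\Lambda M_\infty};A\bigr]$$
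for $A\in\bigcup_T\cF_T$, and then for every event $A$ by approximation. This proves (i).

It also proves that the Laplace functionals of $X_t$ converge.
Since $\Lambda(\theta f)\to0$ as $\theta\to0$, the continuity theorem for random measures
\cite[Chapter 4]{K17} shows that $X_t$ converges in law to $X$.
By \eqref{eq:scaling} and the monotonicity of $\Lambda$, we have $P(X(U_\rho)=0)=\EE_x[e^{-\Theta_\rho}]$.
Let $(X,\ell)$ be any subsequential limit of $(X_t,\ell_t/r_t)$, with $\ell\in[0,\infty]$.
Vague convergence implies $\ell\leq{\rm dist}(0,{\rm supp}\,X)$.
These two variables have the same law by (i), so they are equal. This proves (ii).

\emph{Proof of} (iii).
We are in case (B). The function $n_t(\cdot)$ is nondecreasing and $\EE_x[n_t(s)]=p_su(t-s,\cdot)(x)$. Therefore
$$\PP_x\bigl(n_t(T)\neq n_t(t-Sr^2)\bigr)\leq\EE_x[n_t(t-Sr^2)-n_t(T)]=\EE_x[Z_T(R_t)],$$
and the first assertion follows from \eqref{eq:error}.
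Given $\cF_T$, the variable $n_t(T)$ is a sum of independent Bernoulli variables.
By Le Cam's inequality, its conditional law is within total variation distance $Z_T(u(t-T,\cdot)^2)$
of the Poisson law with mean $Z_T(u(t-T,\cdot))$.
The second assertion now follows from \eqref{eq:error} and \eqref{eq:key}.

\emph{Identification of the survival event.}
Let $\pi(x)$ be the survival probability, and put $u_\theta(x)=1-\EE_x[e^{-\theta M_\infty}]$ for $\theta>0$.
By the branching property, both are stationary solutions of \eqref{eq:kpp}.
So \eqref{eq:ko} with $r=1$ and $s\to\infty$ gives $u_\theta\leq\pi\leq C(1+|x|)^{-2}$.
By \eqref{eq:second} and \eqref{eq:h2},
$$0\leq\theta h(x)-u_\theta(x)\leq\frac{\theta^2}{2}\EE_x[M_\infty^2]\leq C\theta^2h(x)(1+|x|)^{2-a}.$$
Thus $u_\theta/h\to\theta$ at infinity, and $p_tu_\theta\to\theta h$ by \eqref{eq:h-transform}.
The two upper bounds on $u_\theta$ give $u_\theta^2\leq C\theta^{1+\varepsilon}h\,(1+|x|)^{-a}$.
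Hence, by the Duhamel formula and Lemma \ref{lem:heat} (ii),
$$u_\theta(x)=\theta h(x)-\int_0^\infty p_s(\beta u_\theta^2)(x)\dd s
\geq\theta h(x)\bigl(1-C\theta^\varepsilon(1+|x|)^{-\varepsilon(\gamma-2)}\bigr).$$
Taking for $\theta$ a small multiple of $(1+|x|)^{\gamma-2}$, we obtain
$$\PP_x(M_\infty>0)\geq u_\theta(x)\geq c(1+|x|)^{-2}\geq c'\pi(x),\quad x\in\R^d.$$
Consequently,
$$\PP_x(M_\infty>0\mid\cF_t)\geq1-e^{-c'Z_t(\pi)}\geq1-\exp\bigl(-c'\,\PP_x(\text{survival}\mid\cF_t)\bigr).$$
By L\'evy's zero-one law, $M_\infty>0$ almost surely on survival.
The converse inclusion is obvious, and the proof is finished.
\end{proof}

\end{document}
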